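\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts}
\date{}
\newcommand{\D}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\def\S{{\mathbb S}}

\begin{document}

\begin{center}
{\Large \bf A Short Proof of the Bezdek--Schneider\\[3mm] Covering Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{quote}
{\bf Abstract.} Bezdek and Schneider proved that the inradii of finitely many
spherically convex bodies covering the unit sphere add up to at least $\pi$.
We give a short proof, in which the underlying volume estimate and its equality
case come from comparing the lengths of two intervals. We also correct the
description of the extremal coverings.
\end{quote}

\vspace{5mm}

{\bf 1. Introduction}

We work in the unit sphere $\S^n$ of $\R^{n+1}$, $n\ge 2$. A {\em spherically
convex body} is a set $K\subset\S^n$ with interior points that is cut out of
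$\S^n$ by a closed convex cone other than $\R^{n+1}$. Its {\em inradius} $r(K)$
is the largest radius of a spherical ball in $K$. Sets without interior points
are given inradius $0$. Bodies {\em tile} a set if it is their union and their
interiors are pairwise disjoint.

We give a new proof of the following theorem of Bezdek and Schneider \cite{BS},
stated here with a corrected equality case.

\vspace{3mm}

{\bf Theorem 1.} {\em Let $B\subset\S^n$ be a spherical ball of radius
$r(B)\ge\pi/2$, covered by spherically convex bodies $K_1,\dots,K_m$. Then
\begin{equation}\label{cover}
\sum_{i=1}^m r(K_i)\ge r(B),
\end{equation}
and if $r(B)=\pi/2$, then even
\begin{equation}\label{strong}
\sum_{i=1}^m r(K_i\cap B)\ge r(B).
\end{equation}

{\rm (a)} For $r(B)=\pi$, equality holds in $(\ref{cover})$ if and only if the
$K_i$ are lunes that tile $\S^n$ and either have a common ridge or form two
families, each with a common ridge, that tile complementary hemispheres.

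{\rm (b)} For $r(B)=\pi/2$, equality holds in $(\ref{cover})$ if and only if
the $K_i$ are lunes with a common ridge that tile $B$. It holds in
$(\ref{strong})$ if and only if the same is true of those sets $K_i\cap B$
that have interior points.}

\vspace{3mm}

Here a {\em lune} is an intersection of two closed hemispheres, possibly equal,
that has interior points. A {\em ridge} of it is an $(n-1)$-dimensional linear
subspace lying in both bounding hyperplanes. The ridge is unique unless the lune
is a hemisphere. A lune of inradius $r$ has dihedral angle $2r$.

The second alternative in (a) is missing in \cite{BS}, and it does occur. The
four lunes
$$ \{x\in\S^n: x_1\ge 0,\ \pm x_2\ge 0\},\qquad
   \{x\in\S^n: x_1\le 0,\ \pm x_3\ge 0\} $$
tile $\S^n$ and have inradius $\pi/4$ each, but they have no common ridge.

Theorem 1 is a spherical counterpart of Kadets' extension \cite{Ka} of Bang's
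plank theorem \cite{Ba}. It rests on the volume estimate in Theorem 2 below.
Bezdek and Schneider obtained that estimate by passing to the polar body,
projecting it to Euclidean space, and extending a mean width inequality of
Linhart \cite{Li} to weighted measures. Akopyan and Karasev
\cite[Section 6]{AK} simplified the proof of the inequality, without treating
equality. They use a correlation inequality for star-shaped sets to compare
neighborhoods of subsets of $\S^{n-1}$, integrate over concentric spheres, and
return to $\S^n$ by central projection. Simpler proofs of their neighborhood
lemma were given by Bezdek \cite{Be} and by Drach and Tatarko \cite{DT}.

From these works we keep the decomposition into cells, which appear as normal
cones in \cite{Li,BS} and as Voronoi regions in \cite{AK}, and the idea of
estimating a proportion in each cell. The new step is to slice each cell of a
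hemisphere of $\S^n$ along the orbits of a rotation. The measure on each orbit
is uniform, and the inradius itself appears as an angle of rotation. No
projection, weighted comparison or auxiliary theorem on $\S^{n-1}$ is then
needed, and the equality case can be read off from the same estimate.

Let $\sigma$ be the spherical Lebesgue measure, and put $\sigma_n:=\sigma(\S^n)$.

\vspace{3mm}

{\bf Theorem 2} (Bezdek and Schneider){\bf .} {\em Every spherically convex body
$K\subset\S^n$ satisfies
$$ \sigma(K)\le\frac{\sigma_n}{\pi}\,r(K), $$
with equality precisely for lunes.}

\vspace{3mm}

We deduce Theorem 1 as in \cite{BS}. If $B$ is $\S^n$ or a hemisphere, then
$$ \frac{\sigma_n}{\pi}\,r(B)=\sigma(B)\le\sum_{i=1}^m\sigma(K_i)
   \le\frac{\sigma_n}{\pi}\sum_{i=1}^m r(K_i). $$
This gives (\ref{cover}), with equality exactly when the $K_i$ tile $B$ and are
lunes. If $B$ is a hemisphere, the sets $K_i\cap B$ with interior points are
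spherically convex bodies. They still cover $B$, since the others are nowhere
dense, and applying (\ref{cover}) to them gives (\ref{strong}). If
$\pi/2<r(B)<\pi$, we add the closure of $\S^n\setminus B$, a spherically convex
body of inradius $\pi-r(B)$, and apply (\ref{cover}) to the resulting covering
of $\S^n$. For (a) and (b) it remains to describe the ridges in a tiling by
lunes, which we do in Section 3.

\vspace{5mm}

{\bf 2. Proof of Theorem 2}

Put $r:=r(K)$. A lune of angle $2r$ has measure $\sigma_n r/\pi$. If $r=\pi/2$,
then $K$ is a hemisphere, so we may assume that $r<\pi/2$.

We start from the usual description of an inscribed ball. There are $e\in\S^n$
and distinct unit vectors $w_1,\dots,w_k$ orthogonal to $e$ such that
$0\in{\rm conv}\{w_1,\dots,w_k\}$ and
\begin{equation}\label{P}
K\subset P:=\{x\in\S^n:\langle x,w_i\rangle\le\langle x,e\rangle\tan r
\mbox{ for all }i\}.
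\end{equation}
For completeness, here is the argument. Let $N$ be the compact set of centers of
closed hemispheres containing $K$. A ball with center $c$ and radius
$s\le\pi/2$ lies in $K$ if and only if $\langle c,u\rangle\ge\sin s$ for all
$u\in N$. Let $p$ be the point of ${\rm conv}\,N$ nearest to $0$. The center $c$
of an inscribed ball gives $|p|\ge\langle c,p\rangle\ge\sin r>0$. On the other
hand, $e:=p/|p|$ satisfies $\langle e,u\rangle\ge|p|$ for all $u\in N$, so
$|p|=\sin r$. Write $p$ as a convex combination, with positive coefficients, of
distinct $u_1,\dots,u_k\in N$. Then $\langle e,u_i\rangle=\sin r$ for all $i$,
and the vectors $w_i$ defined by $u_i=e\sin r-w_i\cos r$ are as required.

Since $0\in{\rm conv}\{w_1,\dots,w_k\}$, we have $\max_i\langle x,w_i\rangle\ge0$
for every $x$. Hence $P$ lies in the hemisphere
$H:=\{x\in\S^n:\langle x,e\rangle\ge0\}$. The cells
$$ C_i:=\{x\in H:\langle x,w_i\rangle\ge\langle x,w_j\rangle
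   \mbox{ for all }j\} $$
cover $H$ and overlap only in null sets, and $\langle x,w_i\rangle\ge 0$ on
$C_i$.

Fix $i$. We use cylindrical coordinates
$$ x=z+\rho\,(e\cos\theta+w_i\sin\theta),\qquad
   z\perp e,w_i,\quad |z|<1,\quad \rho=\sqrt{1-|z|^2}, $$
which omit only a null set. In these coordinates $\D\sigma=\D z\,\D\theta$
(Archimedes' formula: the graph of $\rho$ has area element $\D z/\rho$, and the
rotation contributes $\rho\,\D\theta$). The cell $C_i$ is given by
$0\le\theta\le\pi/2$ and
\begin{equation}\label{cell}
\langle z,w_j\rangle\le\rho\,(1-\langle w_i,w_j\rangle)\sin\theta
\qquad\mbox{for all }j\ne i.
\end{equation}
The right side increases with $\theta$. So, for fixed $z$, the angles belonging
to $C_i$ form an interval $[\alpha,\pi/2]$ with $\alpha=\alpha(z)\ge0$; if there
are none, we put $\alpha:=\pi/2$. By (\ref{P}), such an angle belongs to $P$
exactly when $\theta\le r$. The lengths of the two intervals satisfy
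\begin{equation}\label{key}
\max\{r-\alpha,0\}\le r-\frac{2r}{\pi}\,\alpha
=\frac{2r}{\pi}\Big(\frac{\pi}{2}-\alpha\Big).
\end{equation}
Integrating over $z$, we get $\sigma(P\cap C_i)\le(2r/\pi)\,\sigma(C_i)$, and
summing over $i$,
$$ \sigma(K)\le\sigma(P)\le\frac{2r}{\pi}\,\sigma(H)=\frac{\sigma_n}{\pi}\,r. $$

For the equality case, note that (\ref{key}) is strict when $0<\alpha<\pi/2$.
Suppose that $w_j\ne\pm w_i$ for some $i,j$. Then $w_j$ is not in the plane
spanned by $e$ and $w_i$, so the small vectors $z$ with
$\langle z,w_j\rangle>0$ form a nonempty open set. For these $z$, condition
(\ref{cell}) fails at $\theta=0$ and holds strictly at $\theta=\pi/2$. Thus
$0<\alpha(z)<\pi/2$ on a set of positive measure, and the volume inequality is
strict. Equality therefore forces $\{w_1,\dots,w_k\}=\{w_1,-w_1\}$. Then $P$ is
a lune, and its closed subset $K$ has the same measure, so $K=P$. This proves
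Theorem 2.

\vspace{5mm}

{\bf 3. Proof of the Assertions on Ridges}

Given a finite tiling of $\S^n$ by lunes, we divide the tiles into classes. Each
hemisphere is a class by itself, and the other tiles are grouped according to
their ridges.

\vspace{3mm}

\noindent{\bf Proposition.} {\em The union of each class is a hemisphere or
$\S^n$.}

\vspace{3mm}

It suffices to consider the union $U$ of a class of tiles that are not
hemispheres. Let $R$ be their ridge. Since $R$ is not a finite union of proper
subspaces, we can choose $q\in R\cap\S^n$ such that every bounding hyperplane of
a tile that passes through $q$ contains $R$.

Let $L$ be a tile outside the class with $q\in L$. As $q\in U$, it is a boundary
point of $L$. It does not lie in two distinct bounding hyperplanes of $L$, since
$R$ would then be the ridge of $L$. So $L$ agrees near $q$ with a hemisphere $G$
whose bounding hyperplane contains $R$. There is at most one such tile, because
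two of them would either overlap or leave no room for $U$ near $q$.
Consequently $U$ agrees near $q$ with $\S^n$ or with $-G$. Whether a point lies
in $U$, or in $-G$, depends only on the direction of its orthogonal projection
to $R^\perp$, and all directions occur near $q$. Hence $U=\S^n$ or $U=-G$, which
proves the Proposition.

It follows that there is either a single class, or two classes that tile
complementary hemispheres. This gives (a). If lunes tile a hemisphere $B$, we
add $-B$ as a further tile. It is a class by itself, so the given lunes form a
single class and have a common ridge. This gives (b) and completes the proof of
Theorem 1.

\begin{thebibliography}{9}

\bibitem{AK} A. Akopyan and R. Karasev, Kadets-type theorems for partitions of a
convex body. {\em Discrete Comput. Geom.} {\bf 48} (2012), 766--776.

\bibitem{Ba} T. Bang, A solution of the ``plank problem''. {\em Proc. Amer.
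Math. Soc.} {\bf 2} (1951), 990--993.

\bibitem{Be} K. Bezdek, Volumetric bounds for intersections of congruent balls.
arXiv:1912.05118 (2019).

\bibitem{BS} K. Bezdek and R. Schneider, Covering large balls with convex sets
in spherical space. {\em Beitr\"age Algebra Geom.} {\bf 51} (2010), 229--235;
arXiv:1110.4316.

\bibitem{DT} K. Drach and K. Tatarko, A complete solution to the reverse
isoperimetric problem for $\lambda$-convex bodies. arXiv:2610.40291 (2026).

\bibitem{Ka} V. Kadets, Coverings by convex bodies and inscribed balls.
{\em Proc. Amer. Math. Soc.} {\bf 133} (2005), 1491--1495.

\bibitem{Li} J. Linhart, Kantenl\"angensumme, mittlere Breite und Umkugelradius
konvexer Polytope. {\em Arch. Math.} {\bf 29} (1977), 558--560.

\end{thebibliography}

\end{document}
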